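\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\val}{\mathsf{val}\,}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\xx}{\mathbf x}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}

\title{A short proof of the formula for the value\\ of a stochastic game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Attia and Oliu-Barton characterized the value of a finite zero-sum stochastic game through an explicit family of matrix games. We give a short proof of their theorem. It consists of one inequality, which compares these matrix games directly with the discounted value, and one induction, which eliminates the unknowns from a system of linear inequalities. The same two steps show that the discounted values have bounded variation. This lets us also prove the theorem of Mertens and Neyman, which the original argument quotes.
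\end{abstract}

\paragraph{Significance Statement.}
The long-run theory of stochastic games depends on showing that values do not oscillate as the players become patient. For the formula of Attia and Oliu-Barton, this has been done with the Shapley--Snow theory of matrix games. It turns out to be enough that a nonzero polynomial has finitely many roots, and that a number fits between finitely many lower and upper bounds when no lower bound exceeds an upper bound.

\section{Introduction}

\subsection{Motivation}
A finite zero-sum stochastic game has a value $v^k_\la$ for each initial state $k$ and each discount rate $\la$ \cite{Sh}. It also has an undiscounted value $v^k$ \cite{MN}. Attia and Oliu-Barton \cite{AOB} found a formula for both. For a game with $n$ states they defined a matrix $W^k_\la(z)$, depending on a real number $z$, whose value vanishes exactly at $z=v^k_\la$. Their main theorem says that $\la^{-n}\,\val W^k_\la(z)$ has a limit as $\la\to0$, and that this limit changes sign at $z=v^k$.

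Their proof first describes the function $\la\mapsto\val W^k_\la(z)$, showing that it is rational near $0$. It then constructs the point where the limit changes sign, and finally identifies that point.

Neither the description nor the construction is needed. The existence of a limit depends only on whether the function lies above a given threshold, and for the value of a matrix this is the question whether certain linear inequalities have a solution. Once the limit exists, a direct comparison with $v^k_\la-z$ gives its sign.

\subsection{Outline of the paper}
Section~\ref{context} recalls the model and states the two formulas. Their proofs, which take about a page and a half together, are in Sections~\ref{disc} and~\ref{limit}. Section~\ref{remarks} is a supplement, for the reader who does not wish to take the theorem of Mertens and Neyman for granted.

\section{Context and main results}\label{context}

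\paragraph{Notation.} We write $\De(E)$ for the simplex of probabilities on a finite set $E$. The sign of a real number is one of $+$, $0$, $-$. A single point counts as an interval.

\subsection{Preliminaries on zero-sum games}
By the minmax theorem \cite{vN}, a real matrix $A$ has a value
\[
\val A=\max_{\alpha}\min_b\sum_a\alpha(a)A[a,b]=\min_{\beta}\max_a\sum_b A[a,b]\beta(b),
\]
where $\alpha$ and $\beta$ range over the probabilities on the rows and on the columns. We use nothing else about matrix games.

\subsection{Stochastic games}

\paragraph{Definition.} The data are a set of states $K=\{1,\dots,n\}$, finite action sets $I$ and $J$, rewards $g:K\times I\times J\to\R$, transitions $q:K\times I\times J\to\De(K)$, and an initial state $k_1=k$. At stage $m$ the players, who know the state $k_m$ and the whole past, independently select $i_m\in I$ and $j_m\in J$. Player~2 pays $g_m:=g(k_m,i_m,j_m)$ to Player~1, and $k_{m+1}$ is drawn from $q(\cdot\,|\,k_m,i_m,j_m)$.

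\paragraph{Strategies.} A strategy assigns a mixed action to each history. For $\la\in(0,1]$, the discounted pay-off of a pair of strategies is
\[
\ga^k_\la(\sigma,\tau):=\E^k_{\sigma,\tau}\Big[\sum\nolimits_{m\ge1}\la(1-\la)^{m-1}g_m\Big].
\]
Stationary strategies, which look only at the current state, are written $x\in\De(I)^n$ and $y\in\De(J)^n$. The pure ones are written $\ii\in I^n$ and $\jj\in J^n$.

\paragraph{A useful expression.} A stationary pair $(x,y)$ determines a stochastic matrix $Q(x,y)$ and a column vector $g(x,y)$. Their $\ell$-th rows are the averages of $q(\cdot\,|\,\ell,i,j)$ and $g(\ell,i,j)$ with weights $x^\ell(i)y^\ell(j)$. The vector of discounted pay-offs solves the invertible system
\[
\big(\Id-(1-\la)Q(x,y)\big)\,\ga_\la(x,y)=\la\, g(x,y).
\]
Let $d^0_\la(x,y)$ be the determinant of this system, and let $d^k_\la(x,y)$ be the same determinant with $\la g(x,y)$ in place of column $k$. Cramer's rule reads
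\begin{equation}\label{cramer}
d^k_\la(x,y)=d^0_\la(x,y)\,\ga^k_\la(x,y).
\end{equation}

\paragraph{The discounted values.} We rely on Shapley's theorem \cite{Sh}:
\begin{itemize}
\item[$(i)$] For each $\la\in(0,1]$ there are $v_\la\in\R^n$ and stationary strategies $x_\la,y_\la$ such that $\ga^\ell_\la(x_\la,\tau)\ge v^\ell_\la\ge\ga^\ell_\la(\sigma,y_\la)$ for all $\ell,\sigma,\tau$. Moreover, $x^\ell_\la$ and $y^\ell_\la$ both guarantee $v^\ell_\la$ in the matrix game with entries $\la g(\ell,i,j)+(1-\la)\sum_{\ell'}q(\ell'\,|\,\ell,i,j)v^{\ell'}_\la$.
\end{itemize}

\paragraph{The value.} Put $\bar g_M:=\frac1M\sum_{m=1}^Mg_m$. Player~1 \emph{guarantees} $w$ if, for each $\ep>0$, he has a strategy $\sigma$ and there is an $M_0$ such that, against every $\tau$,
\[
\E^k_{\sigma,\tau}[\bar g_M]\ge w-\ep\quad\text{for all }M\ge M_0,
\qquad
\E^k_{\sigma,\tau}\big[\liminf\nolimits_M\bar g_M\big]\ge w-\ep .
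\]
The definition for Player~2 is symmetric. A number guaranteed by both players is necessarily unique. It is called the \emph{value} and denoted by $v^k$. Mertens and Neyman \cite{MN} proved:
\begin{itemize}
\item[$(ii)$] The value exists, and $v^k=\lim_{\la\to0}v^k_\la$.
\end{itemize}
As in \cite{AOB}, this fact enters only in the last line of the proof, after the convergence of $v^k_\la$ has been established. We prove it in Section~\ref{MNsec}.

\subsection{State of the art}

\paragraph{Convergence of the discounted values.} Bewley and Kohlberg \cite{BK} obtained the convergence from the Tarski--Seidenberg theorem. Later proofs use complex analytic varieties \cite{SCFV}, or asymptotics of Markov chains together with a theorem of the alternative \cite{OB14}. The last of these also yields the regularity required by the argument of Mertens and Neyman.

\paragraph{The formula.} The proof in \cite{AOB} uses the theorem of Shapley and Snow \cite{SS} to place $\val W^k_\la(z)$ on one of finitely many rational curves. A continuity argument then shows that it stays on a single curve near $\la=0$. The sign change is located by monotonicity in $z$ and bisection. The companion paper \cite{AOB2} refines the discounted formula and reproves convergence, again through Shapley--Snow kernels. The algorithms of \cite{OB21} quote the formula, and the extension to state-dependent discounting in \cite{ACSS} follows the original argument. We know of no shorter proof in the literature.

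\paragraph{Linear inequalities with parameters.} Blackwell \cite{Bl} exploited the eventually constant sign of rational functions in Markov decision problems. Jeroslow \cite{Je} proved that the feasibility of a linear program with coefficients rational in one parameter eventually stabilizes. The sign of the value of a polynomial matrix game is studied in \cite{COS}. Our Lemma~\ref{elim} belongs to this circle of ideas and is classical: it is Fourier--Motzkin elimination \cite[Section~12.2]{Sc} carried out with parameters (compare \cite{We}).

\subsection{Main results}
The following definition and both theorems are due to Attia and Oliu-Barton \cite{AOB}. The initial state $k$ is fixed but arbitrary.

\begin{definition}
For $\la\in(0,1]$ and $z\in\R$, the matrix $W^k_\la(z)$ has rows indexed by $I^n$, columns indexed by $J^n$, and entries
\[
W^k_\la(z)[\ii,\jj]:=d^k_\la(\ii,\jj)-z\,d^0_\la(\ii,\jj).
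\]
\end{definition}

\paragraph{Theorem 1 (The discounted values).}
\emph{Let $\la\in(0,1]$ and $z\in\R$. Then $\val W^k_\la(z)=0$ if and only if $z=v^k_\la$.}

\paragraph{Theorem 2 (The value).}
\emph{As $\la\to0$, the quantity $\la^{-n}\,\val W^k_\la(z)$ tends to a limit $F^k(z)\in[-\infty,+\infty]$, for every real $z$. Exactly one real number $w$ satisfies
\begin{equation}\label{sign}
F^k(z)>0\ \text{ for all }z<w,\qquad F^k(z)<0\ \text{ for all }z>w,
\end{equation}
and this number is the value $v^k$.}

\paragraph{Comments}
\begin{enumerate}
\item Two ideas are kept from \cite{AOB}, and both are proved below. One is to play in $W^k_\la(z)$ the product of the coordinates of an optimal stationary strategy. The other is the bound $d^0_\la\ge\la^n$, attributed there to Ostrowski, which we read off a classical trace identity.
\item The Shapley--Snow theorem, the continuity of the value and the analysis of rational branches are all replaced by the induction of Lemma~\ref{elim}. We therefore do not recover the rationality of $\val W^k_\la(z)$ near $\la=0$, which is not part of either theorem.
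\item The monotonicity in $z$ and the bisection are dropped altogether. Lemma~\ref{compare} gives the sign of $F^k$ and the convergence of $v^k_\la$ at the same time.
\end{enumerate}

\section{A formula for the discounted values}\label{disc}

\begin{lemma}\label{det}
If $Q$ is an $n\times n$ stochastic matrix and $\la\in(0,1]$, then $\det(\Id-(1-\la)Q)\ge\la^n$.
\end{lemma}

\begin{proof}
Put $t:=1-\la$. Every eigenvalue $\mu$ of $Q$ has $|\mu|\le1$, so $1-t\mu=\exp(-\sum_{m\ge1}t^m\mu^m/m)$. Multiply over the eigenvalues. Since $Q^m$ is stochastic, $\tr Q^m\le n$, and so
\[
\det(\Id-tQ)=\exp\Big(-\sum_{m\ge1}\frac{t^m}{m}\tr Q^m\Big)\ge\exp\Big(-n\sum_{m\ge1}\frac{t^m}{m}\Big)=\la^n.\qedhere
\]
\end{proof}

\begin{lemma}\label{compare}
For all $\la\in(0,1]$ and $z\in\R$,
\begin{align*}
z\le v^k_\la\quad&\Longrightarrow\quad \val W^k_\la(z)\ge\la^n(v^k_\la-z),\\
z\ge v^k_\la\quad&\Longrightarrow\quad \val W^k_\la(z)\le\la^n(v^k_\la-z).
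\end{align*}
\end{lemma}

\begin{proof}
Let $z\le v^k_\la$ and let $x:=x_\la$ be Player~1's optimal stationary strategy. Draw $\ii\in I^n$ at random, with independent coordinates $\ii^\ell$ of law $x^\ell$, and fix any $\jj\in J^n$. In the matrices defining $d^0_\la(\ii,\jj)$ and $d^k_\la(\ii,\jj)$, row $\ell$ depends on $\ii$ only through $\ii^\ell$, and its mean is the corresponding row for $(x,\jj)$. Each term in the expansion of a determinant has one factor from each row, so by independence the expectation commutes with both determinants. With \eqref{cramer} and Lemma~\ref{det}, this gives
\[
\E\,W^k_\la(z)[\ii,\jj]=d^0_\la(x,\jj)\,\big(\ga^k_\la(x,\jj)-z\big)\ge\la^n(v^k_\la-z),
\]
because $\ga^k_\la(x,\jj)-z\ge v^k_\la-z\ge0$. The law of $\ii$ thus secures $\la^n(v^k_\la-z)$ against every column.

For $z\ge v^k_\la$, draw $\jj$ in the same way from $y:=y_\la$. For every row $\ii$, the expected entry is $d^0_\la(\ii,y)(\ga^k_\la(\ii,y)-z)$. This is at most $\la^n(v^k_\la-z)$, because $\ga^k_\la(\ii,y)-z\le v^k_\la-z\le0$.
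\end{proof}

\paragraph{Proof of Theorem 1.} By Lemma~\ref{compare}, $\val W^k_\la(z)$ has the same sign as $v^k_\la-z$. \hfill$\blacksquare$

\section{A formula for the value}\label{limit}

\begin{lemma}\label{elim}
Consider finitely many inequalities $L_r\ge0$, where each $L_r$ is an affine function of unknowns $u_1,\dots,u_p$ whose coefficients are polynomials in a parameter $\theta\in\R^d$. There are finitely many polynomials in $\theta$ whose signs determine whether the system has a solution.
\end{lemma}

\begin{proof}
We argue by induction on $p$. For $p=0$, take the $L_r$ themselves. For $p\ge1$, write $L_r=A_ru_p+B_r$ with $B_r$ free of $u_p$, and prescribe the signs of the polynomials $A_r$. An inequality with $A_r\neq0$ bounds $u_p$ by $-B_r/A_r$, from below if $A_r>0$ and from above if $A_r<0$. So a suitable $u_p$ exists if and only if
\[
B_r\ge0\ \text{ whenever }A_r=0,\qquad A_rB_s-A_sB_r\ge0\ \text{ whenever }A_r>0>A_s.
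\]
This is a system of the same kind in $p-1$ unknowns, to which the induction hypothesis applies. Take the polynomials it provides for each of the finitely many prescriptions of signs, together with the $A_r$.
\end{proof}

\begin{lemma}\label{switch}
There is an integer $N$ such that, for any real $z$ and $c$, one can split $(0,1]$ into at most $N$ intervals, on each of which the inequality
\begin{equation}\label{threshold}
\val W^k_\la(z)\ge c\la^n
\end{equation}
holds for all $\la$ or for none.
\end{lemma}

\begin{proof}
Inequality \eqref{threshold} says that the linear system
\[
\xx\in\De(I^n),\qquad \sum\nolimits_{\ii}\xx(\ii)\,W^k_\la(z)[\ii,\jj]\ge c\la^n\quad\forall\,\jj\in J^n
\]
has a solution $\xx$. Apply Lemma~\ref{elim} with $\theta=(\la,z,c)$, and let $D$ be the sum of the degrees of the nonzero polynomials it provides. Once $z$ and $c$ are fixed, those that do not vanish identically in $\la$ have at most $D$ roots in all. These roots and the gaps between them form at most $N:=2D+1$ intervals, on each of which all the signs are constant.
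\end{proof}

\paragraph{Proof of Theorem 2.} Fix $z$. If $\la^{-n}\,\val W^k_\la(z)$ had no limit in $[-\infty,+\infty]$, some real $c$ would lie strictly between its lower and upper limits. Then \eqref{threshold} would both hold and fail for arbitrarily small $\la$, contrary to Lemma~\ref{switch}. So $F^k(z)$ exists.

Let $v^-\le v^+$ be the lower and upper limits of the bounded function $v^k_\la$ as $\la\to0$. Divide the inequalities of Lemma~\ref{compare} by $\la^n$, and let $\la\to0$ along sequences realizing $v^+$ and $v^-$ respectively:
\[
z<v^+\ \Longrightarrow\ F^k(z)\ge v^+-z>0,\qquad
z>v^-\ \Longrightarrow\ F^k(z)\le v^--z<0.
\]
No $z$ can satisfy both conclusions, so $v^-=v^+$. Thus $v^k_\la$ converges, and its limit satisfies \eqref{sign}. No other number does, since $F^k$ would be both positive and negative between two solutions. Finally, this limit is $v^k$ by $(ii)$. \hfill$\blacksquare$

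\section{Remarks and extensions}\label{remarks}

\subsection{The existence of the value}\label{MNsec}
We now prove $(ii)$, so that Shapley's theorem is the only result on stochastic games left unproved here. After an affine change of rewards, we may assume that $0\le g\le1$. Let $v^\ell_0:=\lim_{\la\to0}v^\ell_\la$, which Section~\ref{limit} showed to exist without using $(ii)$.

The regularity we need comes from counting level crossings, as in Banach's indicatrix \cite{Ba}.

\begin{lemma}\label{bv}
For each state $\ell$, the function $\la\mapsto v^\ell_\la$ is continuous and of bounded variation on $[0,1]$.
\end{lemma}

\begin{proof}
Continuity at $0$ holds by definition. Elsewhere it holds because $|v^\ell_\la-v^\ell_\mu|\le\sum_m|\la(1-\la)^{m-1}-\mu(1-\mu)^{m-1}|$, which tends to $0$ as $\mu\to\la>0$.

Let $\chi_z(\la)$ be $1$ if $v^\ell_\la\ge z$ and $0$ otherwise. By Lemma~\ref{compare}, $\chi_z(\la)=1$ exactly when $\val W^\ell_\la(z)\ge0$. By Lemma~\ref{switch} with $c=0$, the variation of $\chi_z$ on $(0,1]$ is at most some $N$ independent of $z$. The same bound then holds for $v^\ell_\la=\int_0^1\chi_z(\la)\,dz$, and it extends to $[0,1]$ by continuity.
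\end{proof}

That bounded variation suffices is a discovery of Mertens and Neyman, and the strategy and submartingale below are theirs (see \cite{MN}, or the exposition in \cite{Re}). We only shorten the estimates, by parameterizing the curve $\la\mapsto(\la,v_\la)$ by its length.

Add to $\la$ the variations of the $n$ discounted values over $[0,\la]$. By Lemma~\ref{bv}, the sum is a continuous, strictly increasing function of $\la$ that vanishes at $0$. Its inverse $t\mapsto\la(t)$ is defined at least on $[0,1]$, is increasing, and satisfies
\begin{equation}\label{lip}
|\la(t)-\la(t')|\le|t-t'|,\qquad |v^\ell_{\la(t)}-v^\ell_{\la(t')}|\le|t-t'|\quad\forall\,\ell.
\end{equation}
In particular, $0<\la(t)\le t$ for $t>0$.

\begin{proposition}[Mertens and Neyman]
Both players guarantee $v^k_0$.
\end{proposition}

\begin{proof}
By symmetry it is enough to consider Player~1. Fix $\ep\in(0,\frac14]$ and put $t_1:=\ep^2$. At stage $m$, he sets $\la_m:=\la(t_m)$ and plays $x^{k_m}_{\la_m}$. After seeing $g_m$ and $k_{m+1}$, he computes
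\[
a_m:=g_m-v^{k_{m+1}}_{\la_m}+3\ep,\qquad t_{m+1}:=\min\{t_1,\ t_m-\ep\la_ma_m\}.
\]
Since $|a_m|\le2$, we have $|t_{m+1}-t_m|\le2\ep\la_m\le t_m/2$, so $t_m$ stays in $(0,t_1]$. By \eqref{lip},
\begin{equation}\label{step}
|\la_{m+1}-\la_m|\le2\ep\la_m,\qquad |v^\ell_{\la_{m+1}}-v^\ell_{\la_m}|\le2\ep\la_m\quad\forall\,\ell.
\end{equation}
Fix any strategy of Player~2.

\smallskip\noindent\emph{A submartingale.} Let $Y_m:=v^{k_m}_{\la_m}-t_m/\ep$. Then $-\ep\le Y_m\le1$, and $Y_1\ge v^k_0-2\ep$ by \eqref{lip}. From \eqref{step} and $(t_m-t_{m+1})/\ep\ge\la_ma_m$ we get
\[
Y_{m+1}-Y_m\ge\big[\la_mg_m+(1-\la_m)v^{k_{m+1}}_{\la_m}-v^{k_m}_{\la_m}\big]+\ep\la_m.
\]
By $(i)$, the bracket has nonnegative expectation given the history up to $k_m$. So $(Y_m)$ is a bounded submartingale, and $\Lambda:=\sum_m\la_m$ satisfies $\E\Lambda\le2/\ep$.

\smallskip\noindent\emph{The rewards.} Let $S_m:=\ep^{-1}\int_{t_m}^{t_1}dt/\la(t)$, so that $S_m\ge0=S_1$. We claim that, on every play,
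\begin{equation}\label{rewards}
S_{m+1}-S_m\le g_m-Y_{m+1}+13\ep+\la_{m+1}/\la_1.
\end{equation}
If $t_{m+1}=t_1$, the left side is nonpositive, and the right side is nonnegative because $\la_{m+1}=\la_1$. Otherwise $t_m-t_{m+1}=\ep\la_ma_m$. As $\la(\cdot)$ is increasing, and $|\la_m/\la_{m+1}-1|\le4\ep$ by \eqref{step},
\[
S_{m+1}-S_m\le\frac{t_m-t_{m+1}}{\ep\la_{m+1}}=\frac{\la_m}{\la_{m+1}}\,a_m\le a_m+8\ep.
\]
Also $a_m\le g_m-Y_{m+1}+5\ep$ by \eqref{step}, which proves \eqref{rewards}. Summing over $m\le M$ gives
\[
\bar g_M\ge\frac1M\sum_{m=1}^MY_{m+1}-13\ep-\frac{\Lambda}{\la_1M}.
\]
Hence $\E\bar g_M\ge v^k_0-16\ep$ for all $M\ge2/(\ep^2\la_1)$. Moreover, almost surely $\Lambda$ is finite and $Y_m$ converges, and the limit has mean at least $Y_1$. Therefore $\E[\liminf_M\bar g_M]\ge v^k_0-15\ep$.
\end{proof}

\subsection{Compact-continuous stochastic games}
Let $I$ and $J$ be compact metric spaces, and let $g$ and $q$ be continuous. Optimal stationary strategies still exist, and the mixed extension of $W^k_\la(z)$ still has a value (see \cite{AOB}). Section~\ref{disc} then applies unchanged, which recovers the extension of Theorem~1 given in \cite{AOB}. The step that needs finite action sets is Lemma~\ref{switch}. It cannot hold in general, since Vigeral \cite{Vi} constructed a game of this kind whose discounted values oscillate.

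\begin{thebibliography}{99}\small

\bibitem{ACSS} A. Asadi, K. Chatterjee, R. Saona and J. Svoboda. Concurrent stochastic games with stateful-discounted and parity objectives: complexity and algorithms. arXiv:2405.02486, 2024.

\bibitem{AOB} L. Attia and M. Oliu-Barton. A formula for the value of a stochastic game. \emph{Proc. Natl. Acad. Sci. USA}, 116:26435--26443, 2019. arXiv:1809.06102.

\bibitem{AOB2} L. Attia and M. Oliu-Barton. Shapley--Snow kernels, multiparameter eigenvalue problems and stochastic games. arXiv:1810.08798, 2018.

\bibitem{Ba} S. Banach. Sur les lignes rectifiables et les surfaces dont l'aire est finie. \emph{Fund. Math.}, 7:225--236, 1925.

\bibitem{BK} T. Bewley and E. Kohlberg. The asymptotic theory of stochastic games. \emph{Math. Oper. Res.}, 1:197--208, 1976.

\bibitem{Bl} D. Blackwell. Discrete dynamic programming. \emph{Ann. Math. Statist.}, 33:719--726, 1962.

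\bibitem{COS} K. Chatterjee, M. Oliu-Barton and R. Saona. Value-positivity for matrix games. \emph{Math. Oper. Res.}, published online, 2024.

\bibitem{Je} R. G. Jeroslow. Asymptotic linear programming. \emph{Oper. Res.}, 21:1128--1141, 1973.

\bibitem{MN} J.-F. Mertens and A. Neyman. Stochastic games. \emph{Internat. J. Game Theory}, 10:53--66, 1981.

\bibitem{OB14} M. Oliu-Barton. The asymptotic value in finite stochastic games. \emph{Math. Oper. Res.}, 39:712--721, 2014.

\bibitem{OB21} M. Oliu-Barton. New algorithms for solving zero-sum stochastic games. \emph{Math. Oper. Res.}, 46:255--267, 2021.

\bibitem{Re} J. Renault. A tutorial on zero-sum stochastic games. arXiv:1905.06577, 2019.

\bibitem{Sc} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Sh} L. S. Shapley. Stochastic games. \emph{Proc. Natl. Acad. Sci. USA}, 39:1095--1100, 1953.

\bibitem{SS} L. S. Shapley and R. N. Snow. Basic solutions of discrete games. In \emph{Contributions to the Theory of Games, Vol.~I}, pages 27--35. Princeton University Press, 1950.

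\bibitem{SCFV} W. W. Szczechla, S. A. Connell, J. A. Filar and O. J. Vrieze. On the Puiseux series expansion of the limit discount equation of stochastic games. \emph{SIAM J. Control Optim.}, 35:860--875, 1997.

\bibitem{Vi} G. Vigeral. A zero-sum stochastic game with compact action sets and no asymptotic value. \emph{Dyn. Games Appl.}, 3:172--186, 2013.

\bibitem{vN} J. von Neumann. Zur Theorie der Gesellschaftsspiele. \emph{Math. Ann.}, 100:295--320, 1928.

\bibitem{We} V. Weispfenning. The complexity of linear problems in fields. \emph{J. Symbolic Comput.}, 5:3--27, 1988.

\end{thebibliography}

\end{document}
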